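\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\ocM{\overline{\mathcal M}}
\newcommand\hk{\hat\kappa}
\newcommand\lnum{\le_{\mathrm{num}}}
\newcommand\gnum{\ge_{\mathrm{num}}}
\newcommand\var{\operatorname{var}}
\newcommand\vol{\operatorname{vol}}
\newcommand\mult{\operatorname{mult}}
\newcommand\Supp{\operatorname{Supp}}

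\title{Optimal inequalities between kappa classes on KSBA spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Alexeev determined which monomials in the kappa classes of
  KSBA-stable families are positive. We make this theorem
  quantitative. For a family with normal generic fiber, any two kappa
  monomials of the same degree bound each other up to a power of the
  volume of the fiber, and we find the optimal power for every pair.
  We then classify the inequalities between positive kappa polynomials
  that hold up to a constant factor, with and without the normality
  assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Kappa classes on the moduli spaces of stable curves go back to Mumford
\cite{Mum83} and, in their logarithmic form, to Arbarello and Cornalba
\cite{AC96}. Their intersection numbers on $\ocM_{g,n}$ can be computed
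recursively. On an arbitrary subvariety, or on a moduli space of
higher-dimensional pairs, no such recursion is available, and one
looks for inequalities instead.

For a family $f\colon(X,D)\to S$ of $d$-dimensional KSBA-stable pairs,
Alexeev \cite{Ale26} defined
\begin{displaymath}
  \kappa_r(f)=f_*\bigl((K_{X/S}+D)^{d+r}\bigr)\in A^r(S)_\bQ.
\end{displaymath}
Thus $\kappa_0$ is the volume $v$ of a fiber and $\kappa_1$ is the CM
class. His positivity theorem \cite[\S3.8]{Ale26} says that a
top-degree monomial $\prod_i\kappa_{r_i}(f_i)$ on a proper base is
nonnegative. It also decides when the monomial is nonzero, in terms of
the joint variations of the normalized components of the fibers. For
one family with normal generic fiber, the answer is that all
top-degree monomials are positive if the variation is maximal, and
that all vanish otherwise. The theorem does not say how these positive
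numbers compare, or how small they can be. We answer both questions up
to constant factors.

\smallskip

Fix $d\ge1$ and a set $I\subset(0,1]\cap\bQ$ of boundary coefficients
satisfying the descending chain condition (DCC). For a partition
$\lambda=(\lambda_1\ge\lambda_2\ge\dotsb)$ of $r$ with $\ell(\lambda)$
nonzero parts, put
\begin{displaymath}
  \kappa_\lambda=\prod_{i=1}^{\ell(\lambda)}\kappa_{\lambda_i},
  \qquad \hk_j=\frac{\kappa_j}{v},
  \qquad \hk_\lambda=\prod_i\hk_{\lambda_i}
    =\frac{\kappa_\lambda}{v^{\ell(\lambda)}}.
\end{displaymath}
For two partitions of $r$, padded with zeros, put
\begin{displaymath}
  e(\lambda,\mu)=\max_{1\le k\le r}\ \sum_{i=1}^k(\lambda_i-\mu_i).
\end{displaymath}
This is a nonnegative integer, and it is zero exactly when $\mu$
dominates $\lambda$. Our main result, Theorem~\ref{thm:comparison},
gives a constant $c=c(d,I)>0$ such that
\begin{equation}\label{eq:main}
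  \deg\hk_\lambda\ \ge\
  \Bigl(\frac cv\Bigr)^{e(\lambda,\mu)}\deg\hk_\mu
\end{equation}
for every family with normal generic fiber over a proper variety of
dimension $r$. By Theorem~\ref{thm:extremal}, \emph{the exponent of
$v$ is optimal for every pair $\lambda,\mu$ and every $d$}, already
for families with $D=0$ and smooth generic fiber.

For a given $\mu$, one sequence of families is extremal for all
$\lambda$ at once. This allows us to decide, for any two kappa
polynomials $P,Q$ of degree $r$ with positive coefficients, whether
$\deg P\ge\epsilon\deg Q$ holds with a uniform $\epsilon>0$
(Theorem~\ref{thm:classification}). For families with normal generic
fiber, every such inequality follows term by term from \eqref{eq:main}
and the lower bound for $v$. For arbitrary KSBA families, the answer is
given instead by the refinement order on partitions.

The estimates extend to the full setting of Alexeev's theorem, with
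several families and arbitrary semi log canonical fibers.
Corollary~\ref{cor:several} bounds each kappa monomial on both sides by
intersection numbers of CM classes. Theorem~\ref{thm:gap} shows that a
nonzero kappa number is at least a positive constant which does not
depend on the volumes of the fibers.

\smallskip

The closest earlier results concern the extreme monomials $\kappa_r$
and $\kappa_1^r$ on a base of dimension $r$ with maximal variation.
Han, Jiao, Li and Liu \cite{HJLL24} bound $\deg\kappa_r$ from below in
terms of $d$, $I$ and $v$. Codogni, Patakfalvi and Tasin \cite{CPT25}
prove that $\deg\kappa_1^r\ge\delta(d,I)^r$ when the generic fiber is
klt. They ask in \cite[\S1.3]{CPT25} whether the two numbers are
related in terms of $d$, $r$ and $I$ alone. Here \eqref{eq:main} gives
\begin{displaymath}
  v^{r-1}\ \le\ \frac{\deg\kappa_1^r}{\deg\kappa_r}\ \le\
  \Bigl(\frac{v^2}{c}\Bigr)^{r-1},
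\end{displaymath}
and Section~\ref{sec:examples} shows that both orders of growth occur.
So for $r\ge2$ the ratio has a uniform lower bound and no uniform upper
bound.

The case $e(\lambda,\mu)=0$ of \eqref{eq:main} follows from the
Khovanskii--Teissier inequalities. For $\ocM_{g,n}$ it was proved by Liu
and Xu \cite{LX26}, who credit the mechanism to Schmitt. The new part is
the case $e(\lambda,\mu)>0$. It rests on Theorem~\ref{thm:key}, by which
\begin{displaymath}
  K_{X/S}+D-\frac{c}{v^2}\,f^*\kappa_1
\end{displaymath}
is pseudoeffective. For unpointed curves this follows from the classical
inequality $\omega^2\le4g(g-1)\,\omega\cdot\sigma$ for a section
$\sigma$ of a semistable fibered surface. In higher dimensions our
argument is in the spirit of the effective semipositivity theorems of
Esnault--Viehweg \cite{EV90} and of \cite{CPT25}, whose bounds involve
global singularity invariants of the fiber. We control singularities at
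one general point only, and this produces the optimal power of $v$.

The constant $c$ is expressed through the constants of
Hacon--McKernan--Xu \cite{HMX14}. We do not determine its best value.

\smallskip

We work over $\bC$. Varieties are integral.

\section{Families and numerical inequalities}
\label{sec:setup}

\subsection{KSBA families}
\label{sec:families}

A \emph{family} is a KSBA-stable family $f\colon(X,D)\to S$, as in
\cite{Kol23} and \cite[\S2.1]{Ale26}, with connected fibers of positive
dimension, over a proper variety. It has \emph{type $(d,I)$} if its
relative dimension is $d$ and the coefficients of $D$ lie in $I$. The
case $D=0$ is always allowed. In proving estimates we may enlarge the
DCC set $I$, so that it contains $1$ and is closed under sums not
exceeding $1$. We write
\begin{displaymath}
  \Lambda=K_{X/S}+D.
\end{displaymath}
A family is \emph{generically normal} if its generic fiber is normal,
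and hence geometrically integral and log canonical. If in addition $S$
is smooth, then $X$ is normal. We use the following results.

\smallskip
(a) If $S$ is smooth and projective, then $\Lambda$ is nef; see
\cite[Theorem~2.13 and the proof of Corollary~2.14]{PX17}.

\smallskip
(b) Let $S$ be smooth and $X$ normal. A projective morphism
$f\colon(X,D)\to S$ is locally stable if and only if $(X,D+f^*B)$ is log
canonical for every simple normal crossing (snc) divisor $B$, locally on
$S$. In that case every log canonical center of $(X,D)$ dominates $S$.
If moreover $K_X+D$ is big over $S$ and the relative canonical model
exists, then this model is a stable family. See
\cite[4.55--4.57]{Kol23}, and also \cite[Theorem~1.1]{MZ23}.

\smallskip
(c) Consider the $d$-dimensional projective log canonical pairs
$(F,\Delta)$ with coefficients in a fixed DCC set and with $K_F+\Delta$
big. Their volumes form a DCC set, and there is one integer $m$ such that
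$|\lfloor m(K_F+\Delta)\rfloor|$ is birational for all of them
\cite[Theorem~1.3]{HMX14}. We denote by $v_0=v_0(d,I)>0$ a lower bound
for these volumes.

\smallskip
(d) For any family $f$ there is a finite cover $\pi\colon T\to S$, with
$T$ normal, such that the normalization of the pulled-back family is a
disjoint union of generically normal families $f_a$. The conductor is
added to their boundaries. One has
$\pi^*\kappa_r(f)=\sum_a\kappa_r(f_a)$; see
\cite[\S\S3.5 and 3.8]{Ale26}. The $f_a$ are called the \emph{normalized
component families}.

\smallskip
We also use the negativity lemma \cite[Lemma~3.39]{KM98}: if $h$ is a
proper birational morphism of normal varieties, $-G$ is $h$-nef and
$h_*G\ge0$, then $G\ge0$.

\subsection{Numerical inequalities}

For $\bQ$-Cartier divisors on a projective variety, write $A\preceq B$
if $B-A$ is pseudoeffective. This relation is preserved by surjective
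pullbacks. We compare divisors on different models by pulling them back
to a common one, and we often omit the pullbacks. If $N_2,\dotsc,N_n$
are nef divisors on an $n$-fold, then
\begin{equation}\label{eq:monotone}
  A\preceq B\quad\Longrightarrow\quad
  A\cdot N_2\dotsm N_n\le B\cdot N_2\dotsm N_n.
\end{equation}

Let $f_i\colon(X_i,D_i)\to S$ be generically normal families of relative
dimensions $d_i$ over a smooth projective base, and let $H_j$ be divisors
on $S$. The fiber product $Y$ of the $X_i$ is integral, and the
projection formula gives
\begin{equation}\label{eq:fiber-product}
  \deg_S\Bigl(\prod_jH_j\prod_i\kappa_{r_i}(f_i)\Bigr)
  =\deg_Y\Bigl(\prod_jH_j\prod_i\Lambda_i^{d_i+r_i}\Bigr).
\end{equation}

\begin{definition}
  A \emph{test class} on $S$ is a product of nef divisor classes and of
  kappa classes of arbitrary families over $S$. For
  $\alpha,\beta\in A^r(S)_\bQ$, write $\alpha\lnum\beta$ if
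  $\deg(\alpha\Theta)\le\deg(\beta\Theta)$ for every test class $\Theta$
  of codimension $\dim S-r$.
\end{definition}

The relation $\lnum$ is preserved under multiplication by test classes,
and it can be checked after an alteration of the base. By (d), in
checking it we may assume that $S$ is smooth and projective and that the
families occurring in $\Theta$ are generically normal.

\section{Effective positivity of the relative log canonical divisor}
\label{sec:positivity}

In this section the base $S$ is smooth and projective.

\subsection{Lowering the coefficients}

Lowering the coefficients by means of \cite{HMX14} is a device used in
\cite{CPT25,HJLL24}. We need to control the loss in $\Lambda$.

\begin{lemma}[Reduction to the klt case]\label{lem:reduction}
  There is an integer $p=p(d,I)$ with the following property. For every
  generically normal family $f\colon(X,D)\to S$ of type $(d,I)$ there is
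  a family $f'\colon(X',D')\to S$ such that $X'$ is birational to $X$
  over $S$, the pair $(X',D')$ is klt, $pD'$ is integral, and
  \begin{displaymath}
    \Lambda'\le\Lambda\preceq2\Lambda'.
  \end{displaymath}
  Moreover, $v'\le v$ and $\kappa_1(f)\preceq2^{d+1}\kappa_1(f')$.
\end{lemma}

\begin{proof}
  There is a rational $\eta=\eta(d,I)\in(0,\frac12)$ such that
  $K_F+(1-2\eta)\Delta$ is big for every pair as in (c) with $\Delta$
  $\bQ$-Cartier. Indeed, otherwise continuity of the volume gives pairs
  $(F_n,\Delta_n)$ and an increasing sequence $t_n\to1$ with
  $0<\vol(K_{F_n}+t_n\Delta_n)<1/n$. This contradicts (c) for the DCC set
  $\bigcup_nt_nI$. Choose $p$ with $1/p\le\eta\min I$.

  Let $(W,\Delta)\to(X,D)$ be a crepant $\bQ$-factorial dlt modification.
  Define $\Delta'$ by replacing each nonzero coefficient $a$ of $\Delta$
  with the largest multiple of $1/p$ that is strictly less than $a$. Put
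  $\Delta''=(1-2\eta)\Delta$. Then
  \begin{displaymath}
    \Delta''\le(1-\eta)\Delta\le\Delta'\le\Delta.
  \end{displaymath}
  The pairs $(W,\Delta')$ and $(W,\Delta'')$ are klt and of log general
  type over $S$, and they are locally stable over $S$ by (b). Their
  relative canonical models $(X',D')$ and $(X'',D'')$ exist by
  \cite[Theorem~1.2]{BCHM10}, and they are stable families by (b). The
  divisors $\Lambda'$ and $\Lambda''$ are nef by (a).

  On a common resolution we have $K_{W/S}+\Delta'=\Lambda'+E$, where
  $E\ge0$ is exceptional over $X'$. Hence $\Lambda'\le\Lambda$, and
  \begin{displaymath}
    2\Lambda'+2E\ \ge\ (K_{W/S}+\Delta)+(K_{W/S}+\Delta'')
    \ \ge\ \Lambda+\Lambda''.
  \end{displaymath}
  The negativity lemma over $X'$ gives $2\Lambda'\ge\Lambda+\Lambda''$.
  Since $\Lambda''$ is nef, $\Lambda\preceq2\Lambda'$.

  Restricting $\Lambda'\le\Lambda$ to a general fiber gives $v'\le v$.
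  Finally, the class
  \begin{displaymath}
    (2\Lambda')^{d+1}-\Lambda^{d+1}
    =(2\Lambda'-\Lambda)\sum_{j=0}^d(2\Lambda')^j\Lambda^{d-j}
  \end{displaymath}
  is a limit of effective cycles, and so is its pushforward to $S$.
\end{proof}

\subsection{Direct images}

The next lemma is a special case of results of \cite{CPT25}. We include
the short proof, which uses Viehweg's fiber product trick.

\begin{lemma}\label{lem:hodge}
  Let $f\colon(X,D)\to S$ be a family with $(X,D)$ klt, and let $q\ge2$
  be an integer with $qD$ integral. Then $V=f_*\cO_X(q\Lambda)$ is a nef
  vector bundle. If $B\to S$ is a morphism from a smooth projective curve
  and the pulled-back family $f_B$ is generically normal, then
  $V|_B=(f_B)_*\cO_{X_B}(q\Lambda_B)$.
\end{lemma}

\begin{proof}
  The sheaf $\cF=\cO_X(q\Lambda)$ is Cohen--Macaulay by
  \cite[Corollary~5.25]{KM98}, and hence flat over $S$. Its higher direct
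  images vanish by the Kawamata--Viehweg theorem. So $V$ is locally free
  and $V|_B=(f_B)_*(\cF|_{X_B})$. The sheaf $\cF|_{X_B}$ is
  Cohen--Macaulay. It agrees with $\cO_{X_B}(q\Lambda_B)$ on the smooth
  locus of $f_B$, whose complement has codimension at least two.
  Therefore the two sheaves are equal.

  The $k$-th fiber power $(X_k,D_k)\to S$ is a stable family with klt
  general fiber, so its total space is klt by (b). As above, the exterior
  tensor power of $\cF$ is Cohen--Macaulay and equals
  $\cO_{X_k}(q\Lambda_k)$. Its direct image is $V^{\otimes k}$, and its
  higher direct images vanish. Let $H$ be very ample on $S$. For $j>0$
  the divisor $(q-1)\Lambda_k+jH$ is ample, so Kawamata--Viehweg
  vanishing gives
  \begin{displaymath}
    H^i\bigl(S,V^{\otimes k}\otimes\omega_S(jH)\bigr)=0\qquad(i,j>0).
  \end{displaymath}
  By Castelnuovo--Mumford regularity,
  $V^{\otimes k}\otimes\omega_S((\dim S+1)H)$ is globally generated for
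  every $k$. Hence $V$ is nef.
\end{proof}

We also need a standard twisted form of Fujita's semipositivity theorem.

\begin{lemma}\label{lem:fujita}
  Let $h\colon Y\to B$ be a surjective morphism from a smooth projective
  variety to a smooth curve, and let $F=h^*y_0$ be a fiber. Let $A$ be a
  $\bQ$-divisor whose fractional part has snc support. If $s\in\bQ$ and
  $A-sF$ is semiample, then every quotient line bundle of
  $W=h_*\cO_Y(K_{Y/B}+\lceil A\rceil)$ has degree at least $s$.
\end{lemma}

\begin{proof}
  By Bertini's theorem, $\lceil A\rceil\sim_\bQ sF+\Delta$ with $\Delta$
  snc and $\lfloor\Delta\rfloor=0$. Choose a finite cover
  $\beta\colon B'\to B$ with $s\deg\beta\in\bZ$, branched only over points
  near which $(Y,\Delta)$ is log smooth over $B$. The base change
  $(Y',\Delta')$ is an snc pair with the same coefficients. Since
  $\operatorname{Pic}^0(B')$ is divisible, $s\beta^*y_0$ is
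  $\bQ$-linearly equivalent to an integral divisor $\mathfrak a$.

  By flat base change, $\beta^*W(-\mathfrak a)$ is the direct image of
  $\omega_{Y'/B'}\otimes P$ for a line bundle $P\sim_\bQ\Delta'$. The
  cyclic cover construction \cite[\S3]{EV92} makes it a direct summand of
  the direct image of $\omega_{Z/B'}$, with $Z$ smooth and projective.
  The latter sheaf is nef \cite{Fuj78,Vie83}. Thus
  $\beta^*W(-\mathfrak a)$ is nef, which gives the assertion.
\end{proof}

\subsection{Sections at a general point}

The volume enters through the next lemma. No condition is imposed on the
singularities of $G$ away from $x$.

\begin{lemma}\label{lem:section}
  Let $(F,\Delta)$ be a normal projective pair of dimension $d$, with
  $L=K_F+\Delta$ ample, $v=L^d$, and $q_0\Delta$ integral for a positive
  integer $q_0$. Let $x\notin\Supp\Delta$ be a smooth point at which
  $|q_0L|$ is free and separates tangent vectors. Put
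  \begin{displaymath}
    q=(d+2)q_0,\qquad t=\frac1{2q_0^dv}.
  \end{displaymath}
  Then $t\le\frac12$. For every effective $G\sim_\bQ L$ and every log
  resolution $\rho\colon Y\to F$ of $(F,\Delta+G)$, the subspace
  \begin{displaymath}
    H^0\bigl(Y,K_Y+\lceil\rho^*((q-1)L-tG)\rceil\bigr)\subset H^0(F,qL)
  \end{displaymath}
  contains a section which does not vanish at $x$.
\end{lemma}

\begin{proof}
  The members of $|q_0L|$ through $x$ have base ideal $\mathfrak m_x$
  near $x$. Resolve this subsystem by a morphism which is the blowup of
  $x$ near $x$. Let $E_x$ be the exceptional divisor over $x$, and let $N$
  be the free part. Then $N\preceq q_0L$ and $E_x\cdot N^{d-1}=1$. For
  every effective $G\sim_\bQ L$ we get
  \begin{displaymath}
    \mult_xG\le G\cdot N^{d-1}\le q_0^{d-1}v.
  \end{displaymath}
  In particular $\mult_x(tG)\le\frac12$. Applying the bound to $1/q_0$
  times a member through $x$ gives $q_0^dv\ge1$, so $t\le\frac12$.

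  For an effective $\bQ$-Cartier divisor $\Gamma$ and a log resolution
  $\rho$ of $(F,\Delta+\Gamma)$, put
  \begin{displaymath}
    \cG(\Gamma)
    =\rho_*\cO_Y\bigl(K_Y+\lceil\rho^*((q-1)L-\Gamma)\rceil\bigr).
  \end{displaymath}
  As with multiplier ideals, this sheaf is independent of $\rho$ and
  decreases when $\Gamma$ increases. It is contained in $\cO_F(qL)$,
  because
  $K_F+\lceil(q-1)L-\Gamma\rceil=qL-\lfloor\Delta+\Gamma\rfloor$. Near $x$
  it equals $\cO_F(qL)\otimes\cJ(\Gamma)$. If $(q-1)L-\Gamma$ is ample,
  then $H^1(F,\cG(\Gamma))=0$ by Kawamata--Viehweg vanishing on $Y$.

  Take $n>2d^2$ general members $H_1,\dotsc,H_n\in|q_0L|$ through $x$,
  and put
  \begin{displaymath}
    \Gamma=tG+\frac dn(H_1+\dotsb+H_n).
  \end{displaymath}
  Then $(q-1)L-\Gamma\sim_\bQ(2q_0-1-t)L$ is ample, and
  $\mult_x\Gamma\ge d$. In a punctured neighborhood of $x$ the divisor
  $\sum H_j$ is snc, so there $\Gamma$ has multiplicity at most
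  $\frac12+d^2/n<1$. By \cite[9.3.2 and 9.5.13]{Laz04}, near $x$ the ideal
  $\cJ(tG)$ is trivial and the zero set of $\cJ(\Gamma)$ is $\{x\}$.

  Thus $x$ is an isolated point of the support of
  $\cG(tG)/\cG(\Gamma)$, and the stalk at $x$ surjects onto the fiber of
  $\cO_F(qL)$. Since $H^1(F,\cG(\Gamma))=0$, every element of this stalk
  lifts to a global section of $\cG(tG)$.
\end{proof}

\subsection{Comparison with the CM class}

\begin{theorem}[Effective positivity of $\Lambda$]\label{thm:key}
  There are an integer $q=q(d,I)>0$ and a rational number $c=c(d,I)>0$
  with the following property. Let $f\colon(X,D)\to S$ be a generically
  normal family of type $(d,I)$ over a smooth projective base, with fiber
  volume $v$. Then some resolution of $X$ carries a nef Cartier divisor
  $M$, big on the general fiber, such that
  \begin{displaymath}
    \frac c{v^2}\,f^*\kappa_1(f)\ \preceq\ \frac1qM\ \preceq\ \Lambda.
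  \end{displaymath}
\end{theorem}

\begin{proof}
  Let $p$ be as in Lemma~\ref{lem:reduction}. By (c), there is a multiple
  $q_0$ of $p$ such that $|q_0(K_F+\Delta)|$ is birational for every
  $d$-dimensional stable klt pair with $p\Delta$ integral. Put
  \begin{displaymath}
    q=(d+2)q_0,\qquad c=\frac1{2^{d+2}(d+1)\,q\,q_0^d}.
  \end{displaymath}
  By Lemma~\ref{lem:reduction}, it suffices to treat the case where
  $(X,D)$ is klt and $pD$ is integral, and to prove in that case that
  \begin{equation}\label{eq:klt-key}
    \frac{t}{(d+1)v}\,f^*\kappa_1(f)\preceq M\preceq q\Lambda,
    \qquad\text{where }t=\frac1{2q_0^dv}.
  \end{equation}

  Let $V=f_*\cO_X(q\Lambda)$. Let $U\to X$ be a resolution on which the
  rational map $X\dashrightarrow\bP(V)$ becomes a morphism, and let $M$ be
  the pullback of $\cO(1)$. It is nef by Lemma~\ref{lem:hodge}, and it is
  big on the general fiber by the choice of $q_0$. For sufficiently
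  divisible $k$, the evaluation map
  $\operatorname{Sym}^kV|_U\to\cO_U(kq\Lambda)$ factors through the
  quotient $\cO_U(kM)$. Hence $M\preceq q\Lambda$.

  Choose a dense open subset $X^\circ\subset X$ over which $U\to X$ is an
  isomorphism, such that each $x\in X^\circ$ lies on a normal fiber and
  satisfies the hypotheses of Lemma~\ref{lem:section} on that fiber. By
  \cite[Theorem~0.2]{BDPP13}, a divisor on $U$ is pseudoeffective if it
  has nonnegative degree on all curves meeting $X^\circ$. So let
  $\sigma\colon B\to U$ be the normalization of such a curve, and let
  $f_B\colon(X_B,D_B)\to B$ be the pulled-back family. We must prove that
  \begin{equation}\label{eq:curve}
    \deg\sigma^*M\ge t\,\frac{\Lambda_B^{d+1}}{(d+1)v}.
  \end{equation}

  We may assume that $\Lambda_B^{d+1}>0$. Take a rational number $\tau$
  with $0<\tau<\Lambda_B^{d+1}/((d+1)v)$, and let $F$ be a fiber of
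  $f_B$. The divisors $\Lambda_B$ and $\tau F$ are nef, and
  $\Lambda_B^{d+1}>(d+1)\Lambda_B^d\cdot\tau F$. By Siu's criterion
  \cite[Theorem~2.2.15]{Laz04} their difference is big. Choose an
  effective divisor $G\sim_\bQ\Lambda_B-\tau F$ and a log resolution
  $\rho\colon Y\to X_B$ of $(X_B,D_B+G)$. Put
  \begin{displaymath}
    A=\rho^*\bigl((q-1)\Lambda_B-tG\bigr),\qquad
    W=(f_B\rho)_*\cO_Y(K_{Y/B}+\lceil A\rceil).
  \end{displaymath}
  Since $\rho_*(K_{Y/B}+\lceil A\rceil)
  =q\Lambda_B-\lfloor D_B+tG\rfloor$, Lemma~\ref{lem:hodge} gives an
  inclusion $W\subset V|_B$.

  For rational $s<t\tau$ we have
  \begin{displaymath}
    A-s\rho^*F\sim_\bQ\rho^*\bigl((q-1-t)\Lambda_B+(t\tau-s)F\bigr).
  \end{displaymath}
  The divisor in parentheses is ample, because $\Lambda_B$ is nef and
  relatively ample. By Lemma~\ref{lem:fujita}, every quotient line bundle
  of $W$ has degree at least $t\tau$.

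  For general $y\in B$, the fiber of $W$ at $y$ is the space of sections
  considered in Lemma~\ref{lem:section}, for the restriction of $G$ to the
  fiber over $y$. At such a point the composition
  \begin{displaymath}
    W\longrightarrow V|_B\longrightarrow\sigma^*\cO_U(M)
  \end{displaymath}
  is evaluation at $\sigma(y)\in X^\circ$. By that lemma, the composition
  is nonzero. Its image is both a quotient line bundle of $W$ and a
  subsheaf of $\sigma^*\cO_U(M)$, so $\deg\sigma^*M\ge t\tau$. Letting
  $\tau$ increase proves \eqref{eq:curve}, and hence \eqref{eq:klt-key}.
\end{proof}

\section{Inequalities between kappa monomials}
\label{sec:inequalities}

\subsection{The dominance order}

The following is the balancing argument of Schmitt and Liu--Xu
\cite{LX26}, applied to a KSBA family.

\begin{proposition}[Balancing]\label{prop:dominance}
  Let $f$ be a generically normal family. If $e(\lambda,\mu)=0$, then
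  $\hk_\lambda\gnum\hk_\mu$. In particular,
  $\hk_{j+k}\lnum\hk_j\hk_k$ and $\hk_r\lnum\hk_\lambda\lnum\hk_1^r$ for
  every partition $\lambda$ of $r$.
\end{proposition}

\begin{proof}
  Fix $n$ and a test class $\Theta$, and put
  $x_j=\deg(\kappa_j\kappa_{n-j}\Theta)$ for $0\le j\le n$. By
  \eqref{eq:fiber-product}, $x_j$ is the product of
  $\Lambda_1^{d+j}\Lambda_2^{d+n-j}$ with fixed nef divisors on an
  integral fiber product whose first two factors are $X$. Add to all
  these divisors a small multiple of an ample class which is invariant
  under exchanging the two factors. The perturbed sequence is positive
  and symmetric under $j\mapsto n-j$. It is log-concave by the
  Khovanskii--Teissier inequalities \cite[\S1.6]{Laz04}, so it is
  nondecreasing up to the middle. The same then holds for $(x_j)$. Thus
  \begin{displaymath}
    \hk_{k+1}\hk_j\lnum\hk_k\hk_{j+1}\qquad(k\ge j\ge0).
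  \end{displaymath}
  If $\mu$ dominates $\lambda$, then $\lambda$ is obtained from $\mu$ by a
  sequence of such moves $(k+1,j)\mapsto(k,j+1)$.
\end{proof}

Equality holds throughout for the Sylvester-type families of
\cite[\S6]{Ale26}, where $\hk_j=\hk_1^j$ for all $j$.

\subsection{Arbitrary pairs of monomials}

\begin{theorem}[Comparison of kappa monomials]\label{thm:comparison}
  Let $f$ be a generically normal family of type $(d,I)$ with fiber
  volume $v$, and let $c=c(d,I)$ be as in Theorem~\ref{thm:key}. For any
  two partitions $\lambda,\mu$ of the same integer $r\ge1$,
  \begin{displaymath}
    \Bigl(\frac cv\Bigr)^{e(\lambda,\mu)}\hk_\mu
    \ \lnum\ \hk_\lambda\ \lnum\
    \Bigl(\frac vc\Bigr)^{e(\mu,\lambda)}\hk_\mu.
  \end{displaymath}
\end{theorem}

\begin{proof}
  By symmetry it suffices to prove the first inequality. Write
  $\deg(\kappa_{j+1}\Theta)$ as in \eqref{eq:fiber-product}, and replace
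  one factor $\Lambda$ by $cv^{-2}f^*\kappa_1$. By Theorem~\ref{thm:key}
  and \eqref{eq:monotone}, the degree does not increase. Hence
  $\hk_{j+1}\gnum(c/v)\,\hk_j\hk_1$. Together with
  Proposition~\ref{prop:dominance}, this gives
  \begin{equation}\label{eq:move}
    \hk_{j+1}\hk_{k-1}\ \gnum\ \frac cv\,\hk_j\hk_1\hk_{k-1}
    \ \gnum\ \frac cv\,\hk_j\hk_k\qquad(j,k\ge1).
  \end{equation}

  Put $e=e(\lambda,\mu)$, and note that $e\le r-\mu_1$. Starting from
  $\mu$, move one unit from the last nonzero part to the first part, and
  do this $e$ times. The resulting partition $\nu$ satisfies
  \begin{displaymath}
    \nu_1+\dotsb+\nu_k=\min\{r,\ \mu_1+\dotsb+\mu_k+e\}
    \ge\lambda_1+\dotsb+\lambda_k
  \end{displaymath}
  for every $k\ge1$. By Proposition~\ref{prop:dominance} and
  \eqref{eq:move},
  $\hk_\lambda\gnum\hk_\nu\gnum(c/v)^e\,\hk_\mu$.
\end{proof}

\subsection{Several families and nonnormal fibers}

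In this subsection $f_1,\dotsc,f_m$ are arbitrary families of types
$(d_i,I)$ over a proper variety $S$ of dimension $b$, and $H$ is a nef
Cartier divisor on $S$. We fix integers $r_i\ge1$ with
$r=\sum r_i\le b$, and put
\begin{displaymath}
  K=\deg_S\Bigl(H^{b-r}\prod_i\kappa_{r_i}(f_i)\Bigr),\qquad
  c_i=c(d_i,I),\qquad q_i=q(d_i,I).
\end{displaymath}

\begin{corollary}[Two-sided bounds by CM classes]\label{cor:several}
  Let $\pi\colon T\to S$ be a common cover as in (d), with normalized
  component families $f_{i,a}$ of fiber volumes $v_{i,a}$. For a tuple
  $\mathbf a=(a_1,\dotsc,a_m)$, put
  $N_{\mathbf a}=\deg_T\bigl(H^{b-r}\prod_i\kappa_1(f_{i,a_i})^{r_i}\bigr)$.
  Then
  \begin{displaymath}
    \sum_{\mathbf a}N_{\mathbf a}
      \prod_i\Bigl(\frac{c_i}{v_{i,a_i}^2}\Bigr)^{r_i-1}
    \ \le\ K\deg\pi\ \le\
    \sum_{\mathbf a}N_{\mathbf a}
      \prod_i\Bigl(\frac1{v_{i,a_i}}\Bigr)^{r_i-1}.
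  \end{displaymath}
\end{corollary}

\begin{proof}
  For a generically normal family, Theorem~\ref{thm:comparison} with
  $\lambda=(j)$ and $\mu=(1^j)$ reads
  $(c/v^2)^{j-1}\kappa_1^j\lnum\kappa_j\lnum v^{1-j}\kappa_1^j$. Expand
  $K\deg\pi$ by (d), and apply this to one factor at a time.
\end{proof}

The CM classes are pulled back from ample classes on the coarse moduli
spaces \cite{PX17}. So, if $H$ is ample or $r=b$, the positivity of
$N_{\mathbf a}$ is decided by the criterion for multidegrees
\cite[Theorem~A]{CCLMZ20}. In this way the corollary contains the
positivity criterion of \cite[\S3.8]{Ale26}.

\begin{theorem}[Uniform lower bound]\label{thm:gap}
  Either $K=0$ or
  \begin{displaymath}
    K\ge\prod_iq_i^{-(d_i+r_i)}.
  \end{displaymath}
  Consequently, if $f$ is a generically normal family of type $(d,I)$
  with $\var f=\dim S=r\ge1$, then for every partition $\lambda$ of $r$,
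  \begin{equation}\label{eq:gap}
    \deg\kappa_\lambda(f)\ge q^{-(d+r)}\,v^{\ell(\lambda)-1}.
  \end{equation}
\end{theorem}

\begin{proof}
  After a birational base change, $S$ is smooth and projective. We first
  reduce to generically normal families, without dividing by the degree of
  a cover. The normalization of $X_i$, with the conductor added to the
  boundary, is locally stable over $S$; see \cite[\S3.5]{Ale26}. In
  particular it is flat with reduced fibers, so its Stein factorization
  $S_i\to S$ is finite \'etale. Over each component of $S_i$ it is a
  generically normal family, and $\kappa_{r_i}(f_i)$ is the pushforward of
  the kappa class from $S_i$. Hence $K$ is the sum of the analogous
  numbers for generically normal families over the components of
  $S_1\times_S\dotsb\times_SS_m$. All the summands are nonnegative, so it
  suffices to treat one of them.

  Assume now that the $f_i$ are generically normal and that $K>0$. Take
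  divisors $M_i$ as in Theorem~\ref{thm:key}. On the main component of the
  fiber product of the resolutions, consider the integer
  \begin{displaymath}
    J=H^{b-r}\prod_iM_i^{d_i+r_i}.
  \end{displaymath}
  By \eqref{eq:monotone} and \eqref{eq:fiber-product},
  $K\ge J\prod_iq_i^{-(d_i+r_i)}$. The classes $\kappa_1(f_i)$ are nef, so
  \eqref{eq:monotone} also bounds $J$ from below by a positive multiple of
  \begin{displaymath}
    H^{b-r}\prod_iM_i^{d_i}\kappa_1(f_i)^{r_i}
    =\prod_i\vol(M_i|_{F_i})\cdot
      \deg_S\Bigl(H^{b-r}\prod_i\kappa_1(f_i)^{r_i}\Bigr),
  \end{displaymath}
  where $F_i$ is a general fiber. Since $K>0$, the right side is positive
  by Proposition~\ref{prop:dominance}. Therefore $J\ge1$.

  For the last assertion, $\deg\kappa_r>0$ by \cite[\S3.8]{Ale26}, and
  $\deg\kappa_\lambda\ge v^{\ell(\lambda)-1}\deg\kappa_r$ by
  Proposition~\ref{prop:dominance}.
\end{proof}

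\section{Examples and optimality}
\label{sec:examples}

We construct families of curves. To pass to relative dimension $d$,
multiply the fibers by a fixed product $F$ of $d-1$ curves of genus two.
By the product formula \cite[\S3.3]{Ale26}, this multiplies $\kappa_j$ by
the constant $\binom{d+j}{d-1}\vol(K_F)$, so it changes no order of
growth. We write $x_n\asymp y_n$ if $x_n/y_n$ stays between two positive
constants.

\subsection{Extremal families with smooth generic fiber}

\begin{theorem}[Optimality of the exponents]\label{thm:extremal}
  Let $d\ge1$ and let $\mu$ be a partition of $r\ge1$. There are families
  $f_n\colon X_n\to S_n$ of relative dimension $d$, with $D=0$, smooth
  generic fiber and $\var f_n=\dim S_n=r$, whose fiber volumes $v_n$ tend
  to infinity, such that for every partition $\lambda$ of $r$,
  \begin{displaymath}
    \frac{\deg\hk_\lambda(f_n)}{\deg\hk_\mu(f_n)}
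    \asymp v_n^{-e(\lambda,\mu)}.
  \end{displaymath}
\end{theorem}

\begin{proof}
  We may take $d=1$. By Theorem~\ref{thm:comparison}, only the upper bound
  for the ratio has to be proved.

  \smallskip
  \emph{Step 1: a family of rational curves.}
  Let $(m_1,\dotsc,m_s)$ be the partition conjugate to $\mu$, so that
  $i\le m_j$ if and only if $j\le\mu_i$. The tuples
  $(\phi_1,\dotsc,\phi_s)$ of monic polynomials in $z$ of degrees
  $m_1,\dotsc,m_s$ form an affine space of dimension $r$. With
  $\phi_0=z$, each tuple defines an embedding
  \begin{displaymath}
    \phi=(\phi_0,\dotsc,\phi_s)\colon\bP^1\longrightarrow(\bP^1)^{s+1}.
  \end{displaymath}
  The stack of stable maps is proper. So, after a generically finite base
  change, these embeddings extend to a projective family of nodal curves
  $X_0\to S_0$ over a smooth projective $r$-fold, with a morphism
  $\phi\colon X_0\to(\bP^1)^{s+1}$. Put $L=\phi^*\cO(1,\dotsc,1)$, and fix
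  an ample divisor $A$ on $X_0$ with $K_{X_0/S_0}\preceq A$.

  Let $Y$ be the $r$-th fiber power of $X_0$. It is a variety of dimension
  $2r$. Let $L_i$, $A_i$ and $z_i$ be the pullbacks from its $i$-th
  factor. A monic polynomial of degree $m_j$ can take arbitrary values at
  $m_j$ distinct points. Hence the $2r$ functions $\phi_j(z_i)$, with
  $1\le i\le r$ and $0\le j\le\mu_i$, define a surjective morphism
  $Y\to(\bP^1)^{2r}$. Its degree is one of the terms, all nonnegative, in
  the expansion of $\prod_iL_i^{1+\mu_i}$. Thus
  \begin{equation}\label{eq:example-lower}
    \prod_{i=1}^rL_i^{1+\mu_i}\ge1.
  \end{equation}

  On the other hand, $L_1,\dotsc,L_k$ are pulled back from the image of
  $Y$ in $(\bP^1)^{k(s+1)}$. This image has dimension at most
  \begin{displaymath}
    k+\sum_{j=1}^s\min\{k,m_j\}=k+\mu_1+\dotsb+\mu_k.
  \end{displaymath}
  Expand the product $\prod_i((n+1)L_i+A_i)^{1+\lambda_i}$. The first $k$
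  indices contribute $k+\lambda_1+\dotsb+\lambda_k$ factors, so in a
  nonzero term at least $\sum_{i\le k}(\lambda_i-\mu_i)$ of them are of the
  form $A_i$. This holds for every $k$, and therefore
  \begin{equation}\label{eq:example-upper}
    \prod_{i=1}^r\bigl((n+1)L_i+A_i\bigr)^{1+\lambda_i}
    =O\bigl(n^{2r-e(\lambda,\mu)}\bigr).
  \end{equation}

  \smallskip
  \emph{Step 2: the stable families.}
  For $n\ge2$, let $C_n\to\bP^1$ be a double cover of genus $n$,
  unbranched at infinity. Put
  \begin{displaymath}
    Z_n=X_0\times_{(\bP^1)^{s+1}}C_n^{s+1}.
  \end{displaymath}
  The morphism $Z_n\to S_0$ is flat with Gorenstein fibers, and
  $K_{Z_n/S_0}\sim K_{X_0/S_0}+(n+1)L$. For general constant terms of the
  $\phi_j$, the branch divisors of the $s+1$ induced double covers of
  $\bP^1$ are reduced and pairwise disjoint. So the general fiber of $Z_n$
  is smooth and connected, with canonical degree
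  \begin{displaymath}
    v_n=2^{s+1}\bigl((n+1)(r+1)-2\bigr)\asymp n.
  \end{displaymath}
  Choose an alteration $S_n\to S_0$, with $S_n$ smooth and projective,
  over which the generic fiber extends to a family of stable curves
  $f_n\colon X_n\to S_n$. We claim that $\Lambda=K_{X_n/S_n}$ satisfies
  \begin{equation}\label{eq:sandwich}
    \frac{n-1}{s+1}\,L\ \preceq\ \Lambda\ \preceq\ (n+1)L+A.
  \end{equation}

  The scheme $Z=Z_n\times_{S_0}S_n$ is integral, Gorenstein and birational
  to $X_n$. Let $U$ be a common resolution. By (b), $X_n$ is klt. It is
  also Gorenstein, so it has canonical singularities and
  $\Lambda\le K_{U/S_n}$. The conductor of the normalization $Z^\nu\to Z$
  is effective, so $K_{Z/S_n}-K_{U/S_n}$ has effective pushforward to
  $Z^\nu$. The same is then true of $K_{Z/S_n}-\Lambda$. Since $\Lambda$
  is nef, the negativity lemma gives $\Lambda\le K_{Z/S_n}$. This proves
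  the second inequality in \eqref{eq:sandwich}.

  Let $\psi_j\colon U\to C_n$, $0\le j\le s$, be the projections. Each of
  them defines a generically finite morphism $U\to S_n\times C_n$, whose
  ramification divisor is linearly equivalent to
  $K_{U/S_n}-\psi_j^*K_{C_n}$. Hence the class
  $\Lambda-\psi_j^*K_{C_n}$ contains a divisor with effective pushforward
  to $X_n$. By the negativity lemma this divisor is effective. Since
  $\psi_j^*K_{C_n}\sim(n-1)\phi_j^*\cO(1)$, averaging over $j$ gives the
  first inequality.

  \smallskip
  \emph{Step 3: the kappa numbers.}
  The $r$-th fiber power of $X_n$ has a dominant rational map to $Y$, of
  some finite degree $\delta_n$. We have
  $v_n^r\hk_\lambda=\prod_{i=1}^r\kappa_{\lambda_i}$, where zero parts are
  included. Combining \eqref{eq:monotone} and \eqref{eq:fiber-product}
  with \eqref{eq:example-lower}--\eqref{eq:sandwich}, we obtain
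  \begin{displaymath}
    \frac{v_n^r}{\delta_n}\deg\hk_\mu(f_n)
      \ge\Bigl(\frac{n-1}{s+1}\Bigr)^{2r},
    \qquad
    \frac{v_n^r}{\delta_n}\deg\hk_\lambda(f_n)
      =O\bigl(n^{2r-e(\lambda,\mu)}\bigr).
  \end{displaymath}
  The first inequality shows that the variation is maximal. The two
  together give the required upper bound.
\end{proof}

\begin{remark}
  For $d\ge2$, the constant in Theorem~\ref{thm:comparison} must depend on
  the coefficient set. Indeed, replace one of the constant genus two
  factors by an elliptic curve with one point of weight $1/n$. Then
  $v_n\asymp1$, while the ratio in Theorem~\ref{thm:extremal} still tends
  to zero whenever $e(\lambda,\mu)>0$.
\end{remark}

\subsection{Two further examples}

\begin{example}[Glued curves]\label{ex:glued}
  Let $\mu$ be a partition of $r$. For $1\le i\le\ell(\mu)$, choose a
  generically smooth family $g_i$ of stable one-pointed curves, of maximal
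  variation, over a smooth projective variety $B_i$ of dimension $\mu_i$.
  Over $\prod B_i$, attach these curves along their marked points to
  distinct fixed points of a fixed smooth curve of genus $n\ge2$. The
  resulting family has $D=0$ and $v\asymp n$. By (d),
  $\kappa_j=\sum_i\kappa_j(g_i)$ for $j\ge1$, so $\deg\kappa_\lambda$ does
  not depend on $n$. It is positive exactly when $\lambda$ \emph{refines}
  $\mu$, that is, when the parts of $\lambda$ can be divided into groups
  whose sums are the parts of $\mu$.
\end{example}

\begin{example}[Points on an elliptic curve]\label{ex:elliptic}
  Let $E$ be an elliptic curve, $S=E^r$ and $X=E\times S$, with
  coordinates $(z,s_1,\dotsc,s_r)$. Put
  \begin{displaymath}
    D=\frac1{r+1}\Bigl(\{z=0\}+\sum_{j=1}^r\{nz=s_j\}\Bigr).
  \end{displaymath}
  Each of the $r+1$ components is \'etale over $S$, so this is a stable
  family, with $v=(1+rn^2)/(r+1)$. The maps $z$ and $nz-s_j$ define an
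  automorphism of $E^{r+1}$. Hence $\deg\kappa_r=(r+1)!/(r+1)^{r+1}$ for
  all $n$.

  Represent $\Lambda=D$ by a translation-invariant $(1,1)$-form.
  Completing the square, write it as $\omega+f^*\theta$ with
  $\omega^2=0$. Then $\kappa_j=(j+1)v\,\theta^j$ in cohomology, and so
  \begin{displaymath}
    \deg\kappa_\lambda
    =\frac{\prod_i(\lambda_i+1)}{r+1}\,v^{\ell(\lambda)-1}\deg\kappa_r.
  \end{displaymath}
  Thus, for $I=\{1/(r+1)\}$, the exponent of $v$ in \eqref{eq:gap} is
  optimal for every $\lambda$.
\end{example}

\subsection{All inequalities up to a constant}

A \emph{positive kappa polynomial of degree $r$} is a finite linear
combination, with positive coefficients, of terms
$\kappa_0^a\kappa_\lambda$, where $a\in\bZ$ and $\lambda$ is a partition
of $r$. We say that $P$ \emph{controls} $Q$ on a class of families if
there is an $\epsilon>0$ such that $\deg P\ge\epsilon\deg Q$ for all
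families in that class over proper varieties of dimension $r$.

\begin{theorem}[Classification of inequalities]\label{thm:classification}
  Let $d,r\ge1$, let $I$ be a DCC set, and let $P,Q$ be positive kappa
  polynomials of degree $r$.
  \begin{enumerate}
  \item $P$ controls $Q$ on the generically normal families of type
    $(d,I)$ if and only if for every term $\kappa_0^{a'}\kappa_\mu$ of $Q$
    there is a term $\kappa_0^a\kappa_\lambda$ of $P$ with
    \begin{displaymath}
      a+\ell(\lambda)\ge a'+\ell(\mu)+e(\lambda,\mu).
    \end{displaymath}
  \item $P$ controls $Q$ on all families of type $(d,I)$ if and only if
    for every term $\kappa_0^{a'}\kappa_\mu$ of $Q$ there is a term
    $\kappa_0^a\kappa_\lambda$ of $P$ such that $a\ge a'$ and $\lambda$
    refines $\mu$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) We have $\kappa_0^a\kappa_\lambda=v^{a+\ell(\lambda)}\hk_\lambda$.
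  All terms have nonnegative degree and $v\ge v_0$, so the condition is
  sufficient by Theorem~\ref{thm:comparison}. Suppose that it fails for a
  term $\kappa_0^{a'}\kappa_\mu$ of $Q$. On the families of
  Theorem~\ref{thm:extremal} for this $\mu$, the ratio of each term of $P$
  to this term is $O(1/v_n)$. Hence $\deg P/\deg Q\to0$.

  (2) Let $g_i$ be the normalized component families of a family of type
  $(d,I)$. Their fiber volumes are at least $v_0$. For $j,k\ge1$, by (d)
  and Proposition~\ref{prop:dominance}, on the finite cover we have
  \begin{displaymath}
    \kappa_{j+k}=\sum_i\kappa_{j+k}(g_i)
    \ \lnum\ \frac1{v_0}\sum_i\kappa_j(g_i)\kappa_k(g_i)
    \ \lnum\ \frac1{v_0}\,\kappa_j\kappa_k.
  \end{displaymath}
  So $\kappa_\lambda\gnum v_0^{\ell(\lambda)-\ell(\mu)}\kappa_\mu$ whenever
  $\lambda$ refines $\mu$, and the condition is sufficient. Suppose that
  it fails for a term $\kappa_0^{a'}\kappa_\mu$ of $Q$. On the families of
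  Example~\ref{ex:glued}, this term has order $n^{a'}$, while every term
  of $P$ is zero or $O(n^{a'-1})$. Again $\deg P/\deg Q\to0$.
\end{proof}

\end{document}
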